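\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ev}{\mathbf e_3}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Compactness of the space of genus-$g$ helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for every $g$, the properly embedded minimal surfaces of genus at most $g$ with one end asymptotic to a fixed helicoid form a compact space. No symmetry is assumed. This extends a theorem of Bernstein and Breiner from genus one to all genera. In particular, the genus and the pitch control the curvature, the size of the handles and their distance from the axis.
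\end{abstract}
\maketitle

\section{Introduction}
Let $\cE(1,g)$ be the space of non-flat, connected, properly embedded minimal surfaces in $\R^3$ with genus $g$ and one end. It is non-empty for every $g$ \cite{HTW}, and each of its elements is asymptotic to a helicoid \cite{BB3,MP}. Write points of $\R^3=\C\times\R$ as $(p,x_3)$. After a similarity, this helicoid is
\[
H=\{(-ie^{is}t,\,s): s,t\in\R\}.
\]
Let $\cH_g$ be the set of elements of $\cE(1,g)$ asymptotic to $H$, so that $\cH_0=\{H\}$ by \cite{MR}. Bernstein and Breiner \cite{BB1} proved that $\cH_0\cup\cH_1$ is compact, extending work of Hoffman and White \cite{HW1,HW2} on symmetric surfaces, and left the case of higher genus open. Our main result is their theorem in every genus. Convergence of surfaces always means smooth convergence, with multiplicity one, on compact subsets of $\R^3$.

\begin{thm}\label{Main}
Let $g\ge1$ and $\Sigma_n\in\cH_g$. Then a subsequence converges to a surface in $\cH_0\cup\dots\cup\cH_g$. In particular, the limit is asymptotic to, or equal to, the same helicoid $H$.
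\end{thm}

The genus of the limit can drop, as one sees by translating a fixed surface along the axis. We deduce Theorem \ref{Main} from a more precise result, which shows that handles can disappear only by moving along the axis.

\begin{thm}\label{Split}
Let $g\ge1$ and $\Sigma_n\in\cH_g$. After passing to a subsequence, there are surfaces $\Sigma^j\in\cH_{g_j}$ and heights $s^j_n\in2\pi\Z$, $1\le j\le k$, such that:
\begin{enumerate}
\item $g_j\ge1$, $g_1+\dots+g_k=g$, and $|s_n^j-s_n^l|\to\infty$ for $j\ne l$;
\item $\Sigma_n-s_n^j\ev$ converges to $\Sigma^j$;
\item if $t_n\in2\pi\Z$ and $|t_n-s_n^j|\to\infty$ for all $j$, then $\Sigma_n-t_n\ev$ converges to $H$.
\end{enumerate}
\end{thm}

The proof gives estimates that hold on the whole surface.

\begin{thm}\label{Uniform}
For each $g\geq1$ there is a $C=C(g)$ with the following property. For every $\Sigma\in\cH_g$ there are at most $g$ points $o_j$ on the axis of $H$ so that $\Sigma\cap\bigcup_jB_C(o_j)$ has genus $g$ and, for all $x\in\Sigma$,
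\[
|A|(x)\le C,\qquad \dist(x,H)\le \frac{C}{\log(2+\min_j|x-o_j|)}.
\]
\end{thm}

The closest earlier result in higher genus is in \cite{BB2}. There the surfaces are rescaled so that a handle has unit size, and the limit is a helicoid with between $1$ and $g$ handles. That theorem does not compare the size or position of the handle with the asymptotic helicoid, and this comparison is the content of the results above. Hoffman, Traizet and White \cite{HTW} prove curvature bounds, and control the escape of handles, for the symmetric surfaces in their construction. In genus one, uniqueness is now known for surfaces containing two orthogonal lines \cite{JLXY}.

One would also like to know that $k=1$ in Theorem \ref{Split}, for then $\cE(1,g)$ itself would be compact modulo similarities. We do not prove this in general. We show in Proposition \ref{Balance} that $k\ge2$ forces an algebraic relation among the ends of the $\Sigma^j$, and we prove $k=1$ in two cases. Call $\Sigma$ \emph{hyperelliptic} if its conformal compactification has a holomorphic involution that fixes the puncture and acts as $-1$ on first homology. This class, studied in \cite{BB4}, contains $\cE(1,1)$ and the examples of \cite{HTW}.

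\begin{thm}\label{Hyper}
Let $\Sigma_n\in\cH_g$, $g\ge2$. Suppose that the $\Sigma_n$ are hyperelliptic, or that their compactifications stay in a compact subset of the moduli space of Riemann surfaces. Then a subsequence converges, after vertical translations, to an element of $\cH_g$.
\end{thm}

The lamination theory of Colding and Minicozzi \cite{CM} enters only through the results recalled in Appendix \ref{App}. We do not use the compactness theorems of \cite{BB1,BB2}.

The paper is organized as follows. In Section \ref{BlowSec} we extract all the non-simply connected limits of rescalings of $\Sigma_n$, in the spirit of \cite{MPR1}. These are helicoids with handles or surfaces of finite total curvature; we call the latter necks. We show that what remains of $\Sigma_n$ is a planar domain. In Section \ref{ProofSec} we apply Cauchy's formula to the Weierstrass data on this domain. The main step is to exclude necks. A neck of size $r$ contributes a positive multiple of $r^2$ to a Pohozaev-type integral, and the rest of the surface can compensate only $o(r^2)$. The idea of balancing forces on necks is due to Traizet \cite{T}, and was used for symmetric helicoidal surfaces in \cite{HTW}. Once necks are excluded, contour integrals determine the scale and position of the handles, as they do in \cite{BB1}. Section \ref{AppSec} contains the proofs of Theorems \ref{Main}, \ref{Uniform} and \ref{Hyper}.

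We write $B_r(x)$ for balls in $\R^3$, $D_r(z)$ for disks in $\C$, and $A$ for the second fundamental form. In Sections \ref{BlowSec} and \ref{ProofSec}, $\Sigma_n$ is a sequence in $\cH_g$ with $g\ge1$. We pass to subsequences freely and often omit the index $n$. Constants $C,c>0$ may depend on the sequence but not on $n$. The notation $a\asymp b$ means $ca\le b\le Ca$, and $o(\cdot)$ refers to $n\to\infty$.

\section{Blow-ups and the topology}\label{BlowSec}
Let $G$ be the stereographic projection of the Gauss map and $dh$ the height differential. Put
\[
\alpha=G\,dh,\qquad \beta=G^{-1}dh,\qquad d\zeta=-i\,dG/G,\qquad f=dh/d\zeta .
\]
The Weierstrass representation reads
\begin{equation}\label{Weier}
dx_3=\re dh,\qquad 2\,dp=\bar\beta-\alpha .
\end{equation}
Thus the periods of $dh$ are imaginary, and those of $\alpha$ and $\beta$ are complex conjugate. On a vertical helicoid $f$ is a real constant, and on $H$ we have $f=1$.

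By Theorem \ref{Ends}, a surface in $\cE(1,l)$ belongs to $\cH_l$ exactly when it has an orientation, and a coordinate $\zeta$ near the puncture $\zeta=\infty$, for which
\begin{equation}\label{Normal}
G=e^{i\zeta},\quad f=1+O(\zeta^{-2}),\quad x_3-\re\zeta\to0,\quad p\to0\text{ along the real axis}.
\end{equation}
We always use this orientation. The half-turn $(p,x_3)\mapsto(\bar p,-x_3)$ preserves $\cH_g$ and replaces $(G,dh,\zeta,\alpha,\beta)$ by $(1/G,-dh,-\zeta,-\beta,-\alpha)$. The words ``by symmetry'' refer to this map.

\subsection{Technical lemmas}
\begin{lem}\label{Count}
On $\Sigma\in\cH_g$, the map $G$ has at most $2g$ zeros and poles, and at most $4g$ critical values in $\C^*$. The function $f$ takes each value at most $4g$ times. On $G^{-1}(\C^*)$ it has no zeros, and its poles are the critical points of $G$.
\end{lem}
\begin{proof}
The zeros and poles of $G$ are the zeros of $dh$, of which there are $2g$ with multiplicity. Hence the poles of $d\zeta$ have total order at most $2g+2$, and $d\zeta$ has at most $4g$ zeros. These are the poles of $f$. Finally, $f$ is not constant, since it vanishes where $dh$ does and $f(\infty)=1$.
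\end{proof}

If a one-ended surface has vertical axis, then $G=e^{i\zeta}$ near its puncture. So for any closed disk $\Delta\subset\C^*$, the components of $G^{-1}(\Delta)$ are compact.

\begin{defn}
A \emph{blow-up} consists of points $q_n\in\Sigma_n$ and scales $r_n>0$ such that $r_n^{-1}(\Sigma_n-q_n)$ converges, with its orientation, to a connected, non-flat, properly embedded surface $L$. Two blow-ups are \emph{equivalent} if $|q_n-q_n'|=O(r_n+r_n')$, and \emph{separated} if $|q_n-q'_n|/(r_n+r_n')\to\infty$.
\end{defn}

Along a subsequence, any two blow-ups are equivalent or separated. Comparing curvatures shows that equivalent blow-ups have $r_n\asymp r_n'$, so their limits differ by a translation and a dilation.

\begin{lem}\label{Finite}
The limit $L$ of a blow-up has finite topology. If it has one end, then its axis is vertical.
\end{lem}
\begin{proof}
Let $P$ be a component of the intersection of $\Sigma_n$ with a closed ball whose boundary is transverse to $\Sigma_n$. By the convex hull property, $\Sigma_n\setminus P$ has no bounded component. So $H_1(P)$ injects into $H_1(\Sigma_n)$, and $H_1(L)$ has rank at most $2g$. If $L$ had one end and a non-vertical axis, then Picard's theorem would give infinitely many zeros and poles of $G$ on $L$. This contradicts Lemma \ref{Count} and Hurwitz's theorem.
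\end{proof}

\begin{lem}\label{Montel}
Let $\Delta\subset\C^*$ be a closed disk containing no critical value of any $G_n$. Let $\varphi_n:\Delta\to\Sigma_n$ be branches of $G_n^{-1}$, let $c_n$ converge to an interior point of $\Delta$, and put $q_n=\varphi_n(c_n)$, $r_n=|f_n(q_n)|$. Along a subsequence, $r_n^{-1}f_n\circ\varphi_n$ converges in the interior of $\Delta$ to a holomorphic function without zeros, and $(q_n,r_n)$ is a blow-up.
\end{lem}
\begin{proof}
These functions omit $0$ and $\infty$ and take the value $1$ at most $4g$ times. By Montel's theorem they form a normal family, and they have modulus one at $c_n$. Hurwitz's theorem gives the first claim. By \eqref{Weier}, the rescaled disks converge to a non-flat minimal disk, so Theorem \ref{Conv} applies.
\end{proof}

\begin{lem}\label{Band}
\leavevmode
\begin{enumerate}
\item If $q_n\in\Sigma_n$ and $\log|G_n(q_n)|$ is bounded, then along a subsequence there is a blow-up $(q_n,r_n)$.
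\item If the limit of a blow-up has finite total curvature, then $G$ tends to $0$ or $\infty$ at each of its ends.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that the critical values of $G_n$ in $\C^*$ converge to a finite set $Y\subset\C\cup\{\infty\}$.

Suppose that a blow-up $(q_n,r_n)$ has an end of finite total curvature on which $G\to c\in\C^*$. Then $c\in Y$. Indeed, otherwise Lemma \ref{Montel} applies to the branches of $G_n^{-1}$ near $c$ that pass through approximations of a fixed point far out on the end. It gives $|f_n|\le Cr_n$ on these branches over a smaller disk. The limit then contains a divergent path of finite length, which is impossible.

Now let $\Delta\subset\C^*$ be a closed disk with $\partial\Delta\cap Y=\emptyset$, and let $V_n$ be any component of $G_n^{-1}(\Delta)$. We claim that there is a blow-up $(q_n',r_n')$ with $q_n'\in V_n$ and $\diam V_n\le Cr_n'$. Choose $q_n'\in\partial V_n$ to maximize $x_3$ on $V_n$. Lemma \ref{Montel} gives a blow-up at $q_n'$, with limit $L'$. Let $V$ be the component of $G^{-1}(\Delta)$ in $L'$ that contains the origin. Then $x_3\le0$ on $V$.

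If $V$ were not compact, then $L'$ would have finite total curvature and $V$ would reach an end with limiting normal in $\Delta$. By the previous paragraph this normal is interior to $\Delta$, so $V$ would contain the whole end. But $x_3$ is unbounded above on a non-horizontal end. Hence $V$ is compact. As $G$ is unbranched along $\partial V$, the rescaled $V_n$ converge to $V$. This proves the claim.

For (1), choose $V_n$ to contain $q_n$. For (2), suppose that $(q_n,r_n)$ has an end on which $G\to c\in\C^*$. Center $\Delta$ at $c$ and let $V_n$ approximate this end. Then $\diam V_n/r_n\to\infty$, so $r_n'/r_n\to\infty$. This is impossible, since $\sup_{V_n}|A|$ is at most $C/r_n'$ and at least a positive multiple of $1/r_n$.
\end{proof}

\subsection{Removing the topology}
Consider finitely many pairwise separated blow-ups whose limits $L^j$ are not simply connected. Call $L^j$ a \emph{core} if it has one end, and a \emph{neck} if it has finite total curvature. Fix a large $R_0$ and then a large $R>R_0$. We parametrize each end $\nu$ of each $L^j$ by $\{|\xi|\ge1\}$ as follows.

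For a core let $\xi=\zeta/R_0$, with $R_0$ so large that on the end
\begin{equation}\label{Slow}
|\im f|+|df/d\zeta|<|f|/20 .
\end{equation}
For a neck, Lemma \ref{Band} lets us choose $\xi$ so that $G=e^{-R}\xi^{-m}$ or $G=e^{R}\xi^m$ for some $m\ge1$. We say that the end has \emph{type $0$} or \emph{type $\infty$}, respectively. Each neck has ends of both types. We take $R$ so large that $p$ maps each curve $|\xi|=1$ on a neck onto a nearly round convex curve, and maps the end to its exterior.

Since $G$ is unbranched on these ends, the convergence gives disjoint holomorphic embeddings of annuli $\{1\le|\xi|\le M_n\}$ into $\Sigma_n$, with $M_n\to\infty$, on which $G_n$ is given by the same formula in $\xi$ as on $L^j$. We call them \emph{collars}. The curves $|\xi|=1$ cut compact pieces $P_n^j$ out of $\Sigma_n$. Let $U_n$ be the closure of the rest.

For large $n$, $U_n$ has no compact component. Indeed, on such a component $\re p$ would attain its maximum at the boundary, whereas $\re p$ is unbounded above on every end of every $L^j$. So $U_n$ is connected. If $L^j$ has genus $g_j$ and $b_j$ ends, then
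\begin{equation}\label{Genus}
g=\operatorname{genus}(U_n)+\sum_j(g_j+b_j-1).
\end{equation}
Each summand is positive, so the family has at most $g$ members.

From now on we fix a subsequence and a family with the largest possible number of members. Then every blow-up of a further subsequence is, along a subsequence, either equivalent to a member of the family, or separated from all of them with limit a vertical helicoid. Let $\hat U_n$ be the Riemann surface obtained by gluing a disk $\{|\xi|\le1\}$ to each collar.

\begin{prop}\label{Plane}
For large $n$, $\hat U_n$ is conformally $\C$. It is the union of a closed strip $S$ and two closed half-planes $\Omega^0,\Omega^\infty$ attached along the components of $\partial S$. At points of $U_n$ we have $|\log|G||\le R$ in $S$, $|G|\le e^{-R}$ in $\Omega^0$, and $|G|\ge e^R$ in $\Omega^\infty$. The disks glued to cores lie in $S$, and those glued to ends of type $0$ and $\infty$ lie in $\Omega^0$ and $\Omega^\infty$, respectively.
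\end{prop}
\begin{proof}
Let $\Lambda$ be the set of interior points of $U_n$ where $|\log|G||\le R$. For large $n$, $f$ is finite and \eqref{Slow} holds on $\Lambda$. Otherwise Lemma \ref{Band} gives a blow-up at a sequence of points where this fails. It is not equivalent to a neck, because $|\log|G||>R$ in the interior of the collars of a neck. But \eqref{Slow} holds on the ends of the cores and on vertical helicoids, a contradiction.

Extend $G$ over the disks of the cores by $e^{iR_0\xi}$, and let $S$ be the union of these closed disks with $\Lambda$. Then $G$ is an unbranched covering from $S$ to the annulus $\{|\log|G||\le R\}$. Along $\partial S$ we have $dx_3=\re f\,d\zeta\neq0$, so $\partial S$ has no closed component. By \eqref{Normal}, each boundary circle of the annulus is therefore covered by a single line. Hence $S$ is a strip $\{|\im\zeta|\le R\}$, and $\re f>0$ on $\partial S$.

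Next, consider the part of $U_n$ where $|G|\le e^{-R}$. It is locally a graph over the $p$-plane with slope at most $1/\sinh R$. Fill in each boundary curve of type $0$ with the planar disk bounded by its projection. This gives a complete flat surface $\Omega$ on which $p$ is a local isometry. The function $x_3$ extends to $\Omega$ with local Lipschitz constant $2/\sinh R$. The boundary of $\Omega$ is the line $\Gamma=\{\zeta=s+iR\}$.

On $\Gamma$ write $f=f_1+if_2$ and $\omega(s)=-ie^{is}$, and use a dot for $d/ds$. By \eqref{Weier},
\begin{equation}\label{Line}
\dot x_3=f_1,\qquad \dot p=e^{is}(f_1\sinh R-if_2\cosh R),
\end{equation}
and $\omega(s)$ points into $\Omega$. Put $p_0=p-\omega f_1\sinh R$. Then $\dot p_0=\omega(f_2\cosh R-\dot f_1\sinh R)$, so \eqref{Slow} gives
\[
|\dot p_0|+|\dot f_1|\sinh R\le\tfrac2{19}\,\dot x_3\cosh R .
\]
Suppose that the geodesic ray in $\Omega$ leaving $\Gamma(s)$ in the direction $\omega(s)$ returns to $\Gamma$, at $\Gamma(s')$, after a time $t>0$. Then
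\[
p_0(s)+(t+f_1(s)\sinh R)\,\omega(s)=p_0(s')+\omega(s')f_1(s')\sinh R.
\]
It follows that
\[
t\le\tfrac2{19}|x_3(s')-x_3(s)|\cosh R\le\tfrac4{19}\,t\coth R<t,
\]
which is absurd.

The rays therefore define a map $\R\times[0,\infty)\to\Omega$, whose projection is $p(s)+t\omega(s)$. By \eqref{Line} it is an immersion. The induced metric is complete because $f\to1$ at both ends of $\Gamma$. The map sends interior to interior, and sends the boundary bijectively to $\Gamma$. So it is a one-sheeted covering of a component of $\Omega$, and this component is a half-plane.

By symmetry, a half-plane is also attached to the other side of $S$. The union of the three pieces is open and closed in the connected surface $\hat U_n$. Thus $\hat U_n$ is simply connected, and its end is a puncture.
\end{proof}

\section{Proof of Theorem \ref{Split}}\label{ProofSec}
\subsection{The Weierstrass data in a global coordinate}
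Identify $\hat U_n$ with $\C$ by the coordinate $z$ for which $z=\zeta+O(1/\zeta)$ at the puncture. Primes on functions denote $d/dz$. Put $u=\beta/dz$, so that
\[
h'=Gu,\qquad \alpha=(h')^2u^{-1}dz .
\]
For each end $\nu$, let $r_\nu$ be the scale of its blow-up. Let $z_\nu$ and $\mu_\nu$ be the values of $z$ and $dz/d\xi$ at $\xi=0$. Let $Z$ be the set consisting of the $z_\nu$ and the zeros and poles of $G$ in $U_n$. It has boundedly many points. Put $d(z)=\dist(z,Z)$.

Since $z$ is univalent on $\{|\xi|<M_n\}$, Koebe's theorems show that $(z-z_\nu)/\mu_\nu\to\xi$ locally uniformly, and that all other points of $Z$ are at distance at least $M_n|\mu_\nu|/4$ from $z_\nu$. Call $z$ \emph{admissible} if $|z-z_\nu|\ge3|\mu_\nu|$ for all $\nu$.

Let $F$ be one of $h'$, $G'/G$ and $u'/u$. Its value at infinity is $1$, $i$ and $-i$, respectively. At admissible points, Cauchy's formula expresses $F$ as the sum of this value, its principal parts in $U_n$, and the functions
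\[
F_\nu(z)=\frac1{2\pi i}\oint_{|\xi|=2}\frac{F(w)\,dw}{z-w}
=\frac{\operatorname{res}_\nu F}{z-z_\nu}+O\Big(\frac{|\mu_\nu|}{|z-z_\nu|^2}\oint_{|\xi|=2}|F\,dw|\Big).
\]
Here $2\pi i\operatorname{res}_\nu F=\oint F\,dw$. For $F=h'$ the last integral is $O(r_\nu)$, and the residue is real and vanishes for cores. Writing $h_\nu$ for $(h')_\nu$, we get
\begin{equation}\label{Height}
h'=1+\sum_\nu h_\nu,\qquad
|h_\nu|\le
\begin{cases}
Cr_\nu|z-z_\nu|^{-1}&\text{for ends of necks},\\
Cr_\nu|\mu_\nu||z-z_\nu|^{-2}&\text{for cores}.
\end{cases}
\end{equation}
For the other two functions the last integral is bounded, and the residues are winding numbers. Hence
\begin{equation}\label{LogDer}
|G'/G-i|+|u'/u+i|\le C/d .
\end{equation}
Moreover, $u$ vanishes only at poles of $G$, and $\operatorname{res}_\nu(u'/u)=0$ for cores and for ends of type $0$.

Multiply the estimate for $G'/G$ by $\mu_\nu$ and evaluate it at a fixed large $\xi$. This gives $d\log G/d\xi-i\mu_\nu=O(1/|\xi|)+o(1)$. Therefore
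\begin{equation}\label{Mu}
\mu_\nu\to R_0\ \text{ for cores},\qquad \mu_\nu\to0\ \text{ for ends of necks}.
\end{equation}

After passing to a subsequence, $Z$ splits into \emph{clusters} $K$ of bounded diameter whose mutual distances tend to infinity. By \eqref{Mu}, each core forms a cluster by itself. We call the other clusters \emph{far}. Choose $z_K\in K$ and a fixed $T\ge8R_0$ with $K\subset D_{T/2}(z_K)$ for all $K$. Put $D_K=D_T(z_K)$, and call a point \emph{outer} if it lies in no $D_K$. Integrating \eqref{LogDer} along segments, with detours around the $D_K$, we find for outer points $z,w$ that
\begin{equation}\label{Growth}
\Big|\log\Big|\frac{G(z)}{G(w)}\Big|+\im(z-w)\Big|+\Big|\log\Big|\frac{u(z)}{u(w)}\Big|-\im(z-w)\Big|\le C\log(2+|z-w|).
\end{equation}

Let $r$ be the largest scale of a neck, with $r=0$ if there are none. Let $\lambda$ be the largest of $1$ and the scales of the cores.

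\begin{lem}\label{Axis}
\leavevmode
\begin{enumerate}
\item For every far cluster, $y_K:=\dist(z_K,S)\to\infty$.
\item $\lambda\le C+o(r)$.
\item $|p|\le C(1+r)$ on $\partial S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A far cluster is disjoint from $S$. Suppose that $q_n\in\partial S$ stays at bounded distance from one, and take a blow-up at $q_n$. As in Proposition \ref{Plane}, it is not equivalent to a neck. It is not equivalent to a core either, for then $q_n$ would stay near a different cluster. So its limit is a helicoid.

Hence, for any fixed $t$ and large $n$, the $\zeta$-disk of radius $t$ about $q_n$ embeds in $U_n\setminus Z$, and $q_n$ is admissible. Koebe's theorem gives $d\ge t|dz/d\zeta|/4$ at $q_n$, while \eqref{LogDer} gives $|d\zeta/dz-1|\le C/d$. Thus $|1-dz/d\zeta|\le4C/t$, and $d(q_n)\ge t/8$ for large $t$. This is a contradiction.

(2) Suppose that $\lambda$ is the scale of a core. At a fixed large $\xi$ in its collar, $|h'|\ge c\lambda$ with $c$ independent of $\xi$. By \eqref{Height}, $|h'|\le1+C\lambda|\xi|^{-2}+o(\lambda+r)$ there. Now choose $\xi$ large.

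(3) Fix a large $C_1$. Where $d\ge C_1$, \eqref{Height}, \eqref{LogDer} and Cauchy's estimates give
\[
|\zeta'-1|\le\tfrac1{10},\qquad |f-1|\le C(1+r)/d,\qquad |f'|\le C(1+r)/d^2.
\]
By (1), the points of $\partial S$ with $d\le C_1$ lie on boundedly many arcs of bounded length near the cores. On these arcs $|f|+|df/d\zeta|\le C\lambda$. The rest of $\partial S$ consists of boundedly many Lipschitz graphs over the real axis. So the supremum and the total variation of $f$ on $\partial S$ are at most $C(1+r)$. Integrate the formula for $\dot p$ in \eqref{Line} by parts, starting from $s=+\infty$ and using \eqref{Normal}. This proves (3) on $\Gamma$, and the other line follows by symmetry.
\end{proof}

\subsection{The surface near a far cluster}
By symmetry it is enough to study a far cluster $K\subset\Omega^0$. Write $y=y_K$. The disk $D_y(z_K)$ lies in $\Omega^0$, so the only points of $Z$ in it are zeros of $G$ and ends of type $0$. Let $E$ be the set of ends with $|z_\nu-z_K|<3y/4$. For $\nu\in E$, the function $(u'/u)_\nu$ has a primitive $\ell_\nu$ with $|\ell_\nu|\le C|\mu_\nu|/|z-z_\nu|$. Define
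\[
v=u\exp\Big(-\sum_{\nu\in E}\ell_\nu\Big),\qquad \eta=v'/v+i,\qquad
\varepsilon=e^{-y/10}+\sum_{\nu\in E}|\mu_\nu|.
\]
Then $\eta$ is the sum of those terms in the expansion of $u'/u+i$ that do not belong to $E$. So $v$ extends holomorphically, without zeros, to $D_{y/2}(z_K)$, and there
\[
\eta_K:=\sup|\eta|\le C/y .
\]
Note that $\varepsilon\to0$, and that $u/v=1+O(\varepsilon)$ at outer points of this disk. Put $\rho=|v(z_K)|$. At admissible points of $D_{2T}(z_K)$ we have $|u|\asymp\rho$. Evaluating at $\xi=4$, where $|\beta/d\xi|\asymp r_\nu$, gives
\begin{equation}\label{Size}
r_\nu\asymp\rho|\mu_\nu|\qquad(z_\nu\in K).
\end{equation}

\begin{lem}\label{Local}
At outer points of $D_{y/4}(z_K)$ we have $|G|\le e^{-y/4}$. There are $p_K\in\C$ and a holomorphic function $\kappa$ on $\overline{D}_K$, with $|p_K|\le C(1+r)$ and $|\kappa-1|\le C\eta_K$, such that
\begin{equation}\label{Position}
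2(\bar p-\bar p_K)=iv\kappa+O(\rho\varepsilon)\qquad\text{on }\partial D_K .
\end{equation}
\end{lem}
\begin{proof}
For the first claim, apply \eqref{Growth} with $w$ an outer point near $z_K-3iy/4$, where $|G|\le1$.

Let $\sigma$ be the path that runs from $\partial D_K$ in the direction $-i$, with detours around the other disks $D_{K'}$, until it first meets $S$. It does meet $S$, by \eqref{Growth}. Let $p_K$ be the value of $p$ at its endpoint; Lemma \ref{Axis} bounds $p_K$. At depth $t=\im(z_K-z)$ along $\sigma$, \eqref{Growth} gives $|u|\le C\rho e^{-t/2}$. Also $|G|\le1$ on $\sigma$, and $|G|\le e^{-y/4}$ for $t\le y/5$.

Let $z_0\in\sigma$ have depth $y/5$. The integral of $|\beta|$ beyond $z_0$, and that of $|\alpha|=|G|^2|\beta|$ over $\sigma\cup\partial D_K$, are both $O(\rho e^{-y/10})$. By \eqref{Weier}, for $z\in\partial D_K$,
\[
2(\bar p(z)-\bar p_K)=\int_{z_0}^zv\,dz+O(\rho\varepsilon).
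\]
Since $v=iv'-i\eta v$, the integral equals $iv(z)\kappa(z)-iv(z_0)$, where
\[
\kappa(z)=1-\frac1{v(z)}\int_{z_0}^z\eta v\,dz .
\]
The bound $|v|\le C\rho e^{-t/2}$ on $\sigma$ gives $v(z_0)=O(\rho\varepsilon)$ and $|\kappa-1|\le C\eta_K$.
\end{proof}

When all the necks are small we need sharper estimates. The last one says that a neck must be large enough to bridge the gap between two sheets of the helicoid.

\begin{lem}\label{Small}
Suppose that $r\to0$. Then $\eta_K\le C/y^2$ and $\varepsilon\le Ce^{-y/10}$. If $K$ contains an end of a neck, then $r\ge c/y$.
\end{lem}
\begin{proof}
By Lemma \ref{Axis} and \eqref{Height}, $h'\to1$ on $\partial D_{K'}$ for each far cluster $K'$. The function $u$ has winding number zero around the cores and around the clusters in $\Omega^0$. By symmetry, $(h')^2/u$ has winding number zero around the clusters in $\Omega^\infty$, and hence so does $u$. Thus the terms of $u'/u$ belonging to any one cluster $K'$ add up to $O(|z-z_{K'}|^{-2})$. This gives $\eta_K\le C/y^2$.

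Since $e^{iz}u\to1$ at infinity, integration also gives $|u|\asymp e^{\im z}$ at outer points, and
\begin{equation}\label{Exp}
v=e^{-iz}(1+o(1))\qquad\text{on }D_{y/2}(z_K).
\end{equation}
So $|G|\asymp e^{-\im z}$ where $d$ is large. It follows that $\partial S$ stays at bounded distance from the real axis, and $y_{K'}=|\im z_{K'}|+O(1)$ for every far cluster. By \eqref{Size} and symmetry,
\begin{equation}\label{SizeTwo}
|\mu_\nu|\asymp r_\nu e^{-|\im z_\nu|}
\end{equation}
for all ends of necks. This gives the bound on $\varepsilon$.

Let $\nu$ be an end in $K$, and let $\tilde\nu$ be an end of type $\infty$ of the same neck. Let $w$ and $\tilde w$ be the points $\xi=4$ of their collars. They are at distance $O(r)$ in $\R^3$. Join $\partial D_K$ to $w$ by a segment with detours around the inadmissible disks. On this path $|dp|\le C\rho|dz|$. Outside any fixed neighborhood of $K$ in $D_K$, we have $u/v\to1$ and $G=h'/u\to0$. So \eqref{Weier}, \eqref{Position} and \eqref{Exp} give the first of the following formulas, and the second follows by symmetry:
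\[
p(w)=-\tfrac i2e^{i\bar w}(1+o(1)),\qquad p(\tilde w)=\tfrac i2e^{i\tilde w}(1+o(1)).
\]
Hence $e^{i(\bar w-\tilde w)}\to-1$. In particular $\im\tilde w=-\im w+o(1)$, and $\theta:=|\re(w-\tilde w)|\ge3$.

We now compare heights. Integrating the expansion of $h'$ gives, at $w$ and at $\tilde w$,
\[
x_3=\re z+\sum_\iota(\operatorname{res}_\iota h')\log|z-z_\iota|+\text{const}+o(1),
\]
where $\iota$ runs over the ends of the necks. We have $|w-\tilde w|\le\theta+3y$. By \eqref{SizeTwo}, the distances from $z_\iota$ to $w$ and to $\tilde w$ are at least $cr_\iota e^{-y}$. As $\operatorname{res}_\iota h'=O(r_\iota)$ and $x_3(w)-x_3(\tilde w)\to0$,
\[
\theta\le C\sum_\iota r_\iota\big(\log(\theta+3y)+y+|\log r_\iota|\big)+o(1)\le Cry+o(\theta).
\]
Therefore $ry\ge c$.
\end{proof}

\subsection{Necks do not occur}
\begin{prop}\label{NoNeck}
None of the $L^j$ is a neck.
\end{prop}
\begin{proof}
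Suppose that there is a neck. We may assume that either $r\to0$ or $r\ge c$. For an end $\nu$ of a neck and a fixed $t\ge4$, define
\[
\mathcal P_\nu=\im\oint_{|\xi|=t}\bar p\,\alpha\quad\text{(type $0$)},\qquad
\mathcal P_\nu=-\im\oint_{|\xi|=t}p\,\beta\quad\text{(type $\infty$)}.
\]
The half-turn interchanges these expressions. We compute $\sum_\nu\mathcal P_\nu$ in two ways. Constants below do not depend on $t$.

\emph{Summing by necks.} On an end of type $0$ of the limit $L^j$ we have
\[
\beta=(b+O(\xi^{-2}))\,d\xi,\qquad dh=(\gamma_\nu\xi^{-1}+O(\xi^{-2}))\,d\xi,
\]
with $b\ne0$ and $\gamma_\nu\in\R$. Thus $2\bar p=b\xi+O(1)$ and $\alpha=(\gamma_\nu^2b^{-1}\xi^{-2}+O(\xi^{-3}))\,d\xi$. So $\oint\bar p\,\alpha=\pi i\gamma_\nu^2+O(1/t)$ on $L^j$. Let $p^j$ be the horizontal position of the center of the blow-up. Then on $\Sigma_n$,
\[
\mathcal P_\nu=\im\Big(\overline{p^j}\oint_{|\xi|=t}\alpha\Big)+r_\nu^2\big(\pi\gamma_\nu^2+O(1/t)+o(1)\big).
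\]
By symmetry, and because $\oint\beta=\overline{\oint\alpha}$, the same formula holds for ends of type $\infty$. The periods of $\alpha$ around the ends of one neck add up to zero. Each neck has an end with $\gamma_\nu\ne0$, since otherwise $x_3$ would be a bounded harmonic function on it. Hence
\begin{equation}\label{Lower}
\sum_\nu\mathcal P_\nu\ge(c-C/t+o(1))\,r^2 .
\end{equation}

\emph{Summing by clusters.} Let $K\subset\Omega^0$ be a cluster that contains an end of a neck. Then
\begin{equation}\label{Errors}
\lambda/y^2=o(r),\qquad \eta_K=o(\min(r,1)),\qquad (1+r)^2\varepsilon=o(r^2).
\end{equation}
When $r\ge c$ this follows from Lemma \ref{Axis}. When $r\to0$ it follows from Lemmas \ref{Axis} and \ref{Small}.

Write $h'=h_{\rm in}+h_{\rm out}$, where $h_{\rm in}$ is the sum of the $h_\nu$ with $z_\nu\in K$. By \eqref{Height} and \eqref{Errors}, $h_{\rm out}$ is holomorphic on $\overline D_{2T}(z_K)$ and equals $1+o(r)$ there. Also $h_{\rm in}=O(r)$ on $\partial D_K$.

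By Lemma \ref{Local}, $|\bar p_K\alpha|\le C(1+r)^2e^{-y/4}|dz|$ on $\partial D_K$. Using \eqref{Position} and $\alpha=(h')^2u^{-1}dz$, we obtain
\[
\oint_{\partial D_K}\bar p\,\alpha=\frac i2\oint_{\partial D_K}\kappa\,(h_{\rm out}^2+2h_{\rm out}h_{\rm in}+h_{\rm in}^2)\,dz+o(r^2).
\]
The integral of $\kappa h_{\rm out}^2$ vanishes. So does that of $h_{\rm in}^2$, as $h_{\rm in}$ is holomorphic outside $D_K$ and zero at infinity. Since $\kappa=1+o(1)$ and $\kappa h_{\rm out}=1+o(r)$, the right side is $i\oint dh+o(r^2)$. The periods of $dh$ are imaginary, so
\begin{equation}\label{Outer}
\im\oint_{\partial D_K}\bar p\,\alpha=o(r^2).
\end{equation}

Let $W$ be $D_K$ with the disks $\{|\xi|<t\}$ removed. We have $d(\bar p\,\alpha)=-\frac12\bar\alpha\wedge\alpha$. By Stokes' theorem, the left side of \eqref{Outer} differs from $\sum_{z_\nu\in K}\mathcal P_\nu$ by at most
\[
\int_W\frac{|h'|^4}{|u|^2}\le\frac C{\rho^2}\sup_{D_K}|h_{\rm out}|^4+\frac C{\rho^2}\sum_{z_\nu\in K}\frac{r_\nu^4}{t^2|\mu_\nu|^2}.
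\]
By \eqref{Size}, the last term is at most $Cr^2/t^2$. Cauchy's formula on $\partial D_{2T}(z_K)$, where $|h'|=|Gu|\le C\rho e^{-y/4}$, gives $|h_{\rm out}|\le C\rho e^{-y/4}$ on $D_K$. So the first term is at most $C(1+r)^2e^{-y/2}=o(r^2)$.

The clusters in $\Omega^\infty$ are handled by symmetry. Altogether,
\[
\sum_\nu\mathcal P_\nu\le(C/t^2+o(1))\,r^2 .
\]
For large $t$ this contradicts \eqref{Lower}.
\end{proof}

\subsection{Scale and position of the genus}\label{ScaleSec}
\begin{proof}[Proof of Theorem \ref{Split}]
All the $L^j$ are cores; let $k$ be their number. By \eqref{Genus} and Proposition \ref{Plane}, $g_1+\dots+g_k=g$. Since $r=0$, Lemma \ref{Axis} gives $\lambda\le C$. Then \eqref{Height} shows that $h'\to1$ near any far cluster. As $dh$ vanishes at the zeros and poles of $G$, there are no far clusters.

Thus $G$, extended over the glued disks by $e^{iR_0\xi}$, is an entire function of $z$ without zeros. So $\zeta$ is entire. Since $\zeta-z\to0$ at infinity, $\zeta=z$. On the $j$th collar $R_0\xi=\zeta-s^j$ for some $s^j=s_n^j\in2\pi\Z$, and $|s^j-s^l|\to\infty$ for $j\ne l$. Now \eqref{Height} becomes
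\begin{equation}\label{fExp}
f=1+\sum_jf_j,\qquad |f_j|\le C|\zeta-s^j|^{-2}\quad\text{for }|\zeta-s^j|\ge3R_0,
\end{equation}
where $f_j$ is holomorphic outside $\overline D_{R_0}(s^j)$. Comparing \eqref{fExp} with the value of $f$ at the end of $L^j$ shows that the scale of each core has a finite positive limit.

The circle $|\zeta-s^j|=R_0$ bounds $P_n^j$, so $\alpha$ and $\beta$ have no period around it. Hence $e^{\pm i\zeta}f_j\,d\zeta$ has a single-valued primitive $F_j^\pm$. The integral of this form over a horizontal line missing the disk vanishes, as one sees by moving the line towards $\pm i\infty$. We may therefore choose $F_j^\pm$ to vanish at both ends of every horizontal line. Integrating along the horizontal ray that leads away from $s^j$ gives
\begin{equation}\label{Prim}
|F_j^\pm|\le C|e^{\pm i\zeta}|\,|\zeta-s^j|^{-1}.
\end{equation}
Write $\zeta=s+iy$ and $\delta=\sum_j|\zeta-s^j|^{-1}$. Outside the disks $D_{3R_0}(s^j)$, integration of \eqref{Weier} gives
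\begin{equation}\label{Close}
|x_3-s|\le C\delta,\qquad |p+ie^{is}\sinh y|\le C\delta\cosh y .
\end{equation}
The constants of integration vanish by \eqref{Normal}.

By \eqref{Close}, the $j$th core stays at bounded distance from $s_n^j\ev$. So a subsequence of $\Sigma_n-s_n^j\ev$ converges to a translated and dilated copy $\Sigma^j$ of $L^j$. The estimates \eqref{fExp} and \eqref{Close} pass to the limit and show that $\Sigma^j$ satisfies \eqref{Normal}. Thus $\Sigma^j\in\cH_{g_j}$.

Finally, let $t_n$ be as in (3). By \eqref{fExp} and \eqref{Close}, the parametrizations of $\Sigma_n-t_n\ev$ by $\zeta-t_n$ converge locally smoothly to that of $H$. By Theorem \ref{Conv}, the whole surfaces converge to $H$.
\end{proof}

\section{Applications}\label{AppSec}
\subsection{Compactness}
\begin{proof}[Proof of Theorem \ref{Main}]
Apply Theorem \ref{Split}, and pass to a subsequence along which each $s_n^j$ is constant or diverges. If some $s_n^j$ is constant, then $\Sigma_n$ converges to $\Sigma^j+s_n^j\ev\in\cH_{g_j}$. Otherwise $\Sigma_n$ converges to $H$, by part (3) with $t_n=0$.
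\end{proof}

\subsection{Geometric structure of $\cH_g$}
\begin{proof}[Proof of Theorem \ref{Uniform}]
Suppose that the conclusion fails for $\Sigma_n$ with $C=n$. Apply Section \ref{ScaleSec} and put $o_j=s_n^j\ev$. The pieces $P_n^j$ lie at bounded distance from the $o_j$ and carry all of the genus. On these pieces, and on any fixed part of their collars, the required bounds follow from smooth convergence.

It remains to consider the region where $\delta$ is small. There $|f|\ge1/2$ by \eqref{fExp}, so $|A|^2=2|f|^{-2}\cosh^{-4}y\le8$. If $|y|\le1$, then \eqref{Close} gives $\dist(x,H)\le C\delta$. If $|y|\ge1$, it gives $\arg p=x_3\pm\pi/2+O(\delta)$ modulo $2\pi$, and again $\dist(x,H)\le C\delta$. Finally, \eqref{Close} gives $|x-o_j|\le Ce^{|\zeta-s^j|}$, so $\delta\le C/\log(2+\min_j|x-o_j|)$. Thus the conclusion holds along a subsequence with a fixed constant, a contradiction.
\end{proof}

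\subsection{Separation of the handles}
\begin{proof}[Proof of Theorem \ref{Hyper}]
We must show that $k=1$ in Theorem \ref{Split}. If $k\ge2$, then the collar of the first core is an annulus of modulus tending to infinity that separates two subsurfaces of positive genus. So the compactifications leave every compact subset of moduli space.

Now suppose that $\Sigma_n$ is hyperelliptic, with involution $J$. Its derivative at the puncture is $-1$, and $h$ has a simple pole there. So the harmonic function $x_3+x_3\circ J$ is bounded, and equals a constant $c_n$. Each $P_n^j$ contains closed curves $\gamma,\tilde\gamma$ with intersection number one. Since $J\gamma$ is homologous to $-\gamma$, it meets $\tilde\gamma$. As $x_3=s_n^j+O(1)$ on $P_n^j$, we get $c_n=2s_n^j+O(1)$ for every $j$. Hence $k=1$.
\end{proof}

For a general sequence we have only a necessary condition for $k\ge2$. For $\Sigma\in\cH_l$, define $a(\Sigma)\in\C$ by $f=1-a(\Sigma)\zeta^{-2}+O(\zeta^{-3})$.

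\begin{prop}\label{Balance}
Suppose that $k\ge2$ in Theorem \ref{Split}, and put $a_j=a(\Sigma^j)$. Then there are a set $I\subset\{1,\dots,k\}$ with at least two elements, and distinct real numbers $t_j$, $j\in I$, such that
\[
\sum_{l\in I\setminus\{j\}}\frac{\re(a_ja_l)}{(t_j-t_l)^3}=0\qquad\text{for all }j\in I .
\]
\end{prop}
\begin{proof}
Let $\tau$ be the least distance between two of the $s^j$. We may assume that it is attained at $s^1$, and that each $(s^j-s^1)/\tau$ has a limit $t_j\in[-\infty,\infty]$. Let $I$ be the set of $j$ for which $t_j$ is finite. Write $f_j=-a_{j,n}(\zeta-s^j)^{-2}+O(|\zeta-s^j|^{-3})$, so that $a_{j,n}\to a_j$.

The function $F^-=ie^{-i\zeta}+\sum_lF_l^-$ is a primitive of $\beta$. Let $T_j=\oint F^-\alpha$, taken over $|\zeta-s^j|=3R_0$. The periods of $\alpha$ and $\beta$ are conjugate, so Riemann's bilinear relation on $P_n^j$ shows that $T_j$ is purely imaginary.

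Expand $T_j$. The products of terms that do not involve the index $j$ are holomorphic inside the circle. By \eqref{Prim}, the product $F_j^-\,dF_j^+$ decays like $|\zeta|^{-3}$ at infinity. So neither contributes. Integrating one of the mixed terms by parts gives
\[
T_j=\oint\Psi f_j\,d\zeta,\qquad \Psi=2i+\sum_{l\ne j}\big(e^{i\zeta}F_l^--e^{-i\zeta}F_l^+\big).
\]
Two further integrations by parts give $e^{\mp i\zeta}F_l^\pm=\mp if_l+O(|\zeta-s^l|^{-3})$. Hence $\Psi=2i(1+\sum_{l\ne j}f_l)+O(\tau^{-3})$ on $D_{\tau/2}(s^j)$. Expanding $\Psi$ about $s^j$ and using Cauchy's estimates, we find
\[
T_j=8\pi\sum_{l\ne j}\frac{a_{j,n}a_{l,n}}{(s^j-s^l)^3}+O(\tau^{-4}).
\]
Take real parts, multiply by $\tau^3$, and let $n\to\infty$.
\end{proof}

\begin{rem}
Suppose that $\re(a(\Sigma)a(\tilde\Sigma))>0$ for all $\Sigma,\tilde\Sigma\in\cH_1\cup\dots\cup\cH_{g-1}$. Then the equation for the largest $t_j$ cannot hold, so $\cE(1,g)$ is compact modulo similarities. We have not been able to prove this inequality.
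\end{rem}

\appendix
\section{Ends and limits of surfaces of finite genus}\label{App}
The first result combines theorems of Collin \cite{Co}, Meeks and Rosenberg \cite{MR}, Bernstein and Breiner \cite[Theorem 1.1 and its corollaries]{BB3}, and Meeks and P\'erez \cite[Theorem 1.1]{MP}.

\begin{thm}\label{Ends}
A connected, non-flat, properly embedded minimal surface of finite topology in $\R^3$ is conformally a punctured compact Riemann surface, and one of the following holds.
\begin{enumerate}
\item It has finite total curvature and at least two ends. The ends are parallel, each is planar or catenoidal, and consecutive ends have opposite limiting normals.
\item It has one end and is asymptotic to a helicoid; in genus zero it is a helicoid. If the axis is vertical, then $dh$ and $dG/G$ have double poles at the puncture. Near the puncture there is then a coordinate $\zeta$, tending to infinity, with $G=e^{i\zeta}$ and $dh=(\lambda+O(\zeta^{-2}))\,d\zeta$ for some real $\lambda\neq0$.
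\end{enumerate}
\end{thm}

In case (2) with vertical axis, \eqref{Weier} shows that the asymptotic helicoid has pitch $\lambda$. Its axis lies over the limit of $p$ along the real $\zeta$-axis, and its phase is determined by the limit of $x_3-\lambda\re\zeta$. Reversing the orientation replaces $\zeta$ by $\bar\zeta+\pi$. This gives the normalization \eqref{Normal}.

The second result is due to Meeks, P\'erez and Ros, and rests on \cite{CM}; compare \cite[Theorem 5.1]{MPR2}.

\begin{thm}\label{Conv}
Let $\Sigma_n\in\cE(1,g)$, $g\geq1$, contain disks that converge smoothly to a non-flat minimal disk. Then a subsequence converges to a connected, non-flat, properly embedded minimal surface.
\end{thm}

For completeness we derive this from \cite[Theorem 2.2]{MPR1}, which gives the following. Suppose that a sequence of connected, properly embedded minimal surfaces has bounded genus, and that the injectivity radii are locally bounded below outside a closed countable set $W$. Then a subsequence converges, away from $W$ and at most two lines, to a minimal lamination that extends to $\R^3$. Either all leaves are planes, or there is a single properly embedded leaf and the convergence is smooth with multiplicity one on all compact subsets of $\R^3$. The non-flat disk rules out the first alternative, so it is enough to find a finite $W$.

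If the injectivity radius tends to zero near a point, then along a subsequence there are homotopically non-trivial simple loops shrinking to that point. Loops shrinking to two different points are not isotopic for large $n$. Indeed, they would bound a minimal annulus with boundary in two small, distant balls, which comparison with catenoids excludes. A once-punctured surface of genus $g$ carries at most $3g-1$ disjoint, pairwise non-isotopic, non-trivial simple loops. So after finitely many passages to subsequences we obtain a set $W$ with at most $3g-1$ points.

\begin{thebibliography}{99}
\bibitem{BB1} J. Bernstein and C. Breiner, \emph{Compactness of the space of genus-one helicoids}, arXiv:0907.0518.
\bibitem{BB2} J. Bernstein and C. Breiner, \emph{Compactness properties of the space of genus-$g$ helicoids}, arXiv:0907.0522.
\bibitem{BB3} J. Bernstein and C. Breiner, \emph{Conformal structure of minimal surfaces with finite topology}, Comment. Math. Helv. \textbf{86} (2011), 353--381.
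\bibitem{BB4} J. Bernstein and C. Breiner, \emph{Symmetry of embedded genus-one helicoids}, Duke Math. J. \textbf{159} (2011), 83--97.
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{The space of embedded minimal surfaces of fixed genus in a 3-manifold V; fixed genus}, Ann. of Math. \textbf{181} (2015), 1--153.
\bibitem{Co} P. Collin, \emph{Topologie et courbure des surfaces minimales proprement plong\'ees de $\R^3$}, Ann. of Math. \textbf{145} (1997), 1--31.
\bibitem{HTW} D. Hoffman, M. Traizet and B. White, \emph{Helicoidal minimal surfaces of prescribed genus}, Acta Math. \textbf{216} (2016), 217--323.
\bibitem{HW1} D. Hoffman and B. White, \emph{Genus-one helicoids from a variational point of view}, Comment. Math. Helv. \textbf{83} (2008), 767--813.
\bibitem{HW2} D. Hoffman and B. White, \emph{The geometry of genus-one helicoids}, Comment. Math. Helv. \textbf{84} (2009), 547--569.
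\bibitem{JLXY} M. Ji, J. Liu, T. Xie and W. Yang, \emph{Proof of the Weber--Hoffman--Wolf conjecture}, arXiv:2612.19126.
\bibitem{MP} W. H. Meeks III and J. P\'erez, \emph{Embedded minimal surfaces of finite topology}, J. Reine Angew. Math. \textbf{753} (2019), 159--191.
\bibitem{MPR1} W. H. Meeks III, J. P\'erez and A. Ros, \emph{Bounds on the topology and index of minimal surfaces}, Acta Math. \textbf{223} (2019), 113--149.
\bibitem{MPR2} W. H. Meeks III, J. P\'erez and A. Ros, \emph{Structure theorems for singular minimal laminations}, arXiv:1602.03197.
\bibitem{MR} W. H. Meeks III and H. Rosenberg, \emph{The uniqueness of the helicoid}, Ann. of Math. \textbf{161} (2005), 727--758.
\bibitem{T} M. Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. \textbf{60} (2002), 103--153.
\end{thebibliography}
\end{document}
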